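\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\numberwithin{equation}{section}

\title{Periodicity of the geodesic continued fraction for the
$(2,3,7)$-triangle group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bekki's Lagrange theorem for the geodesic continued
fraction of the $(2,3,7)$-triangle group. It applies to every geodesic, closed
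or not, and shows that the minimal period gives a fundamental relative unit.
The main observation is that the algorithm depends only on which vertices of
the heptagonal tiling lie strictly to the left of the geodesic. We also obtain
a short proof of the convergence theorem.
\end{abstract}

\section{Introduction}

Put $\eta:=2\cos(2\pi/7)$ and $F:=\Q(\eta)$. To an oriented geodesic $\varpi$
of the upper half-plane, running from $\beta$ to $\alpha$, Bekki~\cite{Bek}
attaches an element $B_0$ of the triangle group $\Delta(2,3,7)$ and digits
$i_1,i_2,\ldots\in\{1,\dots,6\}$. They give a continued fraction
\begin{equation}\label{CF}
B_0^{-1}\alpha=\bm a_{i_1}-\cfrac{\bm b_{i_1}}
{\bm c_{i_1}+\bm a_{i_2}-\cfrac{\bm b_{i_2}}{\bm c_{i_2}+\cdots}}
\end{equation}
with coefficients in $\Q(\sqrt\eta)$. His main theorem is an analogue of
Lagrange's. The digits are eventually periodic exactly when $\alpha$ belongs to
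an explicit family of algebraic numbers, and the minimal period then yields a
fundamental relative unit of an order in a quadratic extension of $F$. We
reprove this theorem in full (Theorem~\ref{free}), along with its version for
closed geodesics (Theorem~\ref{closed}) and the convergence theorem
(Theorem~\ref{conv}).

The digits record the passage of $\varpi$ through a tiling by regular
heptagons, and there are two difficulties. First, $\varpi$ may hit vertices or
run along edges. Second, the digits depend on $\beta$ as well as on $\alpha$,
and even the period may do so (Example~\ref{example}).

We proceed in three steps. Call a vertex \emph{left} if it lies strictly to the
left of $\varpi$.
\begin{enumerate}[(a)]
\item Each step of the algorithm is determined by which vertices of the current
heptagon are left (Lemma~\ref{test}).
\item The edges with exactly one left endpoint are totally ordered, and the
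algorithm moves from each to the next. Hence any two expansions of one geodesic
differ by a shift (Proposition~\ref{order}).
\item If a hyperbolic element $\delta$ of the group fixes $\alpha$, then
$\varpi$ and $\delta\varpi$ have the same left vertices on all late heptagons.
Thus $\delta$ carries a tail of the expansion of $\varpi$ to another expansion
of $\varpi$, and by (b) it acts as a shift (Proposition~\ref{shift}).
\end{enumerate}
Taking for $\delta$ a fundamental unit, we obtain periodicity and the assertion
about units together. The outside inputs are the known description of
$\Delta(2,3,7)$ and of its tiling, and Dirichlet's unit theorem. No lemma of
\cite{Bek} is assumed.

\paragraph{Remark on earlier work}
The algorithm and the three theorems are due to Bekki, whose proofs are the
only ones known to us. He builds on the Morse coding of geodesics as developed
by Series~\cite{Ser} and Katok~\cite{Kat86,Kat96}. We keep his use of
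Dirichlet's theorem and his final comparison of the minimal period with a
generator of the unit group. Our Lemma~\ref{strip} is a form of his observation
that geodesics asymptotic to a closed one eventually avoid the vertices
\cite[Lemma 3.4.3]{Bek}.

The rule in (a) amounts to pushing $\varpi$ infinitesimally to the left, and
such perturbations are well known. Grabiner and Lagarias~\cite{GL} code
geodesics through vertices by limits of generic ones. Abrams and
Katok~\cite{AK} assign each vertex to one side, and note that a closed geodesic
through a vertex can have two limiting codes. The same tie-breaking is standard
in point-in-polygon tests; see Edelsbrunner and M\"ucke~\cite{EM}.

Lukyanenko and Vandehey~\cite{LV} recently gave a geometric proof of Lagrange's
theorem for proper discrete Iwasawa continued fractions. As in
Lemma~\ref{strip}, they move points into a compact set by powers of a
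hyperbolic element. Their lattices have cusps, and their conclusion uses that a
complete quotient determines all later digits. This fails here because of the
dependence on $\beta$.

In summary, the simplifications relative to \cite{Bek} are the following.
\begin{enumerate}[(1)]
\item One inequality and one ordering replace the case analysis of how a
geodesic meets a heptagon \cite[Lemmas 3.2.3, 3.2.4, Proposition 3.2.6]{Bek}.
\item Closed and non-closed geodesics are treated by the same argument, which
needs neither neighborhoods in the space of geodesics
\cite[Lemmas 3.4.2--3.4.4]{Bek} nor the convergence theorem.
\item Convergence follows in a paragraph from the local finiteness of the
mirrors of a reflection group, in place of \cite[Lemmas 3.3.5--3.3.10]{Bek}.
\end{enumerate}

\section{Preliminaries on the Shimura curve}

Let $\h$ be the upper half-plane and $\overline\h:=\h\cup\PP^1(\R)$. Matrices
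act by linear fractional transformations.

\subsection{The $(2,3,7)$-triangle group}

Let $L:=F(\sqrt\eta)\subset\R$, and write $z\mapsto\bar z$ for the nontrivial
automorphism of $L/F$. The matrices
\[
\theta_{z,w}:=\begin{pmatrix}z&\eta\bar w\\ w&\bar z\end{pmatrix}
\qquad(z,w\in L)
\]
form a quaternion algebra $A$ over $F$, with reduced norm $\det$. Its standard
generators $\mathbf i:=\theta_{0,1}$ and $\mathbf j:=\theta_{\sqrt\eta,0}$ both
have square $\eta$. The other two conjugates of $\eta$ are negative, so at the
corresponding places $A$ becomes Hamilton's algebra $\mathbb H$. In particular
$A$ is a division algebra. The Hurwitz order and its group of norm one units
are
\[
\OO:=\Z[\eta]\Bigl[\mathbf i,\ \mathbf j,\
\tfrac12\bigl(1+\eta\mathbf i+(1+\eta+\eta^2)\mathbf j\bigr)\Bigr],\qquad
\Gamma=\Delta(2,3,7):=\{\gamma\in\OO\mid\det\gamma=1\}.
\]

We use the following description of $\Gamma$, for which see Elkies~\cite{Elk}
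and Katz--Schaps--Vishne~\cite{KSV}; for triangle groups in general see
\cite[\S10.6]{Bea}. The group $\Gamma$ is generated by
\[
g_2=\begin{pmatrix}0&-\sqrt\eta\\ 1/\sqrt\eta&0\end{pmatrix},\qquad
g_7=\frac12\begin{pmatrix}\eta^2+\eta-1&\eta^2-1-\sqrt\eta\\
2-\eta^2+(\eta^2+\eta-2)\sqrt\eta&\eta^2+\eta-1\end{pmatrix}.
\]
With $g_3:=g_7^{-1}g_2$, each $g_n$ is the clockwise rotation through $2\pi/n$
about a point $\tau_n\in\h$. The triangle $\tau_2\tau_3\tau_7$ has angles
$\pi/2,\pi/3,\pi/7$. The reflections in its sides generate a group $W$ which
acts properly discontinuously with this triangle as fundamental domain, and
$\Gamma/\{\pm1\}$ is the orientation-preserving subgroup of $W$.

\subsection{Stabilizers of boundary points}

The characteristic polynomial of $\theta_{z,w}$ has discriminant
$D_{z,w}:=(z-\bar z)^2+4\eta w\bar w\in F$. When $D_{z,w}>0$, the two fixed
points of $\theta_{z,w}$ are
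\begin{equation}\label{fix}
\alpha^{\pm}_{z,w}:=\frac{z-\bar z\pm\sqrt{D_{z,w}}}{2w},
\end{equation}
to be read as $\infty$ and $0$ if $w=0$. In that case put
$\OO_{z,w}:=F[\theta_{z,w}]\cap\OO$ and $\OO^1_{z,w}:=\OO_{z,w}\cap\Gamma$.

Regard $\alpha\in\PP^1(\R)$ as a line in $\R^2$. Let $K_\alpha\subset A$ be the
subalgebra of matrices mapping this line into itself, and let
$\rho_\alpha\colon K_\alpha\to\R$ give the eigenvalue on it. (For
$\alpha\ne\infty$ and a matrix with bottom row $(s,t)$, this is $s\alpha+t$.)
The stabilizer of $\alpha$ in $\Gamma$ is $\Gamma_\alpha:=K_\alpha\cap\Gamma$.

\begin{lem}\label{unit}
\begin{enumerate}[$(1)$]
\item We have $\theta_{z,w}\in K_\alpha\setminus F$ if and only if $D_{z,w}>0$
and $\alpha\in\{\alpha^+_{z,w},\alpha^-_{z,w}\}$.
\item In that case $K_\alpha=F[\theta_{z,w}]$, the map $\rho_\alpha$ is an
isomorphism onto $F(\sqrt{D_{z,w}})$, and
\[
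\Gamma_\alpha=\OO^1_{z,w}=\{\pm\delta^n\mid n\in\Z\}
\]
for a hyperbolic element $\delta$ with fixed points $\alpha^\pm_{z,w}$.
\end{enumerate}
\end{lem}

\begin{proof}
The $F$-algebra homomorphism $\rho_\alpha$ is injective, because nonzero
elements of $A$ are invertible matrices. So $K_\alpha$ is a subfield of $A$,
and has degree at most $2$ over $F$.

(1) An element of $K_\alpha\setminus F$ has a real eigenvalue outside $F$, so
its discriminant is positive. Conversely, a matrix with positive discriminant
is not scalar. Now use \eqref{fix}.

(2) The degree bound gives $K_\alpha=F[\theta_{z,w}]$, hence the image of
$\rho_\alpha$ and the equality $\Gamma_\alpha=\OO^1_{z,w}$. The field
$K_\alpha$ has two real places above the given embedding $F\subset\R$. It is
complex above the other two places of $F$, where $A$ becomes $\mathbb H$. By
Dirichlet's theorem the unit groups of the orders $\OO_{z,w}$ and $\Z[\eta]$
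have ranks $3$ and $2$. The norm maps the first to the second, and its image
contains all squares. Its kernel $\Gamma_\alpha$ therefore has rank one, and
the torsion is $\{\pm1\}$ since $K_\alpha$ embeds in $\R$. A generator $\delta$
modulo $\pm1$ lies in $F[\theta_{z,w}]\setminus F$, so it has distinct real
eigenvalues and the same eigenlines as $\theta_{z,w}$.
\end{proof}

We call $\pm\delta^{\pm1}$ the \emph{fundamental units} of $\OO^1_{z,w}$. Their
images under $\rho_\alpha$ are the generators, up to sign, of the group of
units of relative norm one in the order
$\rho_\alpha(\OO_{z,w})\subset F(\sqrt{D_{z,w}})$.

\section{The geodesic continued fraction on $\Delta(2,3,7)\backslash\h$}

\subsection{Notation}

\paragraph{The tiling}
The points $v_i:=g_7^i\tau_3$ $(i\in\Z/7\Z)$ are the vertices, in clockwise
order, of a regular heptagon $\D$ with center $\tau_7$ and angles $2\pi/3$. The
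\emph{tiles} $\gamma\D$ $(\gamma\in\Gamma)$ form a locally finite edge-to-edge
tiling of $\h$. The words \emph{vertex} and \emph{edge} refer to this tiling.
Using interval notation for geodesic segments, put
$\mathbf e_i:=[v_i,v_{i+1})$ and $\mathbf e_i':=(v_i,v_{i+1}]$. The half-turn
$g_2$ exchanges $v_0$ and $v_1$. Hence $\Gamma$ is transitive on oriented
edges, and
\begin{equation}\label{swap}
g_7^ig_2v_0=v_{i+1},\qquad g_7^ig_2v_1=v_i.
\end{equation}
The matrices show that $\tau_2=\sqrt{-\eta}$ and that $\tau_7$ lies below it on
the imaginary axis. So the geodesic through $v_0,\tau_2,v_1$ is
$c_0:=\{\zeta\in\h\mid|\zeta|=\sqrt\eta\}$, and $\D$ lies in
$S_0:=\{\zeta\in\overline\h\mid|\zeta|\le\sqrt\eta\}$.

\paragraph{Coordinates}
From now on $\varpi$ is the oriented geodesic from $\beta$ to $\alpha$, where
$\alpha\ne\beta$ are arbitrary points of $\PP^1(\R)$. Choose $M\in SL_2(\R)$
with $M\alpha=\infty$, and write
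\[
M\zeta=x(\zeta)+\sqrt{-1}\,y(\zeta),\qquad b:=M\beta.
\]
In the coordinates $(x,y)$, the geodesic $\varpi$ is the line $x=b$, directed
upwards. In the proofs, ``above'', ``below'', ``vertical'' and ``semicircle''
refer to these coordinates. A vertex $v$ is \emph{left} (of $\varpi$) if
$x(v)<b$. Vertices on $\varpi$ are thus not left.

\subsection{The algorithm}

The following is \cite[Definitions 3.2.1 and 3.2.5]{Bek}.

\begin{dfn}\label{algo}
The geodesic $\varpi$ is \emph{reduced} if it meets $\D$, the first point of
$\varpi\cap\D$ lies in $\mathbf e_0$, and $|\alpha|<\sqrt\eta$. An
\emph{expansion} of an arbitrary $\varpi$ is a sequence $(B_k)_{k\ge0}$ in
$\Gamma$ obtained as follows. Take any $B_0$ with $B_0^{-1}\varpi$ reduced.
Given $B_k$, put $\varpi_k:=B_k^{-1}\varpi$, let $i_{k+1}\in\{1,\dots,6\}$ be
the index such that the last point of $\varpi_k\cap\D$ lies in
$\mathbf e'_{i_{k+1}}$, and set
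\begin{equation}\label{rec}
B_{k+1}:=B_k\,g_7^{i_{k+1}}g_2.
\end{equation}
The $i_k$ are the \emph{digits} of the expansion.
\end{dfn}

The next lemma shows that this makes sense, and restates it in terms of left
vertices.

\begin{lem}\label{test}
Let $B\in\Gamma$.
\begin{enumerate}[$(1)$]
\item $B^{-1}\varpi$ is reduced if and only if $Bv_1$ is left and $Bv_0$ is
not. Such a $B$ exists.
\item In that case there is exactly one $i\in\{1,\dots,6\}$ such that $Bv_i$ is
left and $Bv_{i+1}$ is not. The last point of $B^{-1}\varpi\cap\D$ lies in
$\mathbf e_i'$, and $(Bg_7^ig_2)^{-1}\varpi$ is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x_i:=x(Bv_i)$, and consider the geodesic through $Bv_i$ and $Bv_{i+1}$. It
is vertical if $x_i=x_{i+1}$, and otherwise it is a semicircle. As the vertices
run clockwise, the convex tile $B\D$ lies above this semicircle if
$x_{i+1}<x_i$, and below it if $x_i<x_{i+1}$.

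(1) The condition $|B^{-1}\alpha|<\sqrt\eta$ says that $\alpha$ lies strictly
on the same side of $Bc_0$ as $B\D$, that is, $x_1<x_0$. When it holds, a point
of $\varpi$ on $B\mathbf e_0$ is automatically the first point of
$\varpi\cap B\D$, and there is such a point exactly when $x_1<b\le x_0$. This
is the criterion. There are vertices on both sides of $\varpi$ and the graph of
edges is connected, so some edge has exactly one left endpoint. Transitivity on
oriented edges then provides $B$.

(2) Since $x_1<b\le x_7$, we have $x_i<b\le x_{i+1}$ for some
$i\in\{1,\dots,6\}$. For any such $i$, the line $\varpi$ meets
$B\mathbf e_i'$. It does so at the last point of $\varpi\cap B\D$, because the
tile lies below the semicircle containing this edge. The $\mathbf e'_j$ are
disjoint, so $i$ is unique. The final claim follows from (1) and \eqref{swap}.
\end{proof}

By definition, a tail of an expansion of $\varpi$ is again an expansion of
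$\varpi$, and $(\gamma B_k)$ is an expansion of $\gamma\varpi$ for every
$\gamma\in\Gamma$.

\begin{prop}\label{order}
Let $(B_k)$ be an expansion of $\varpi$.
\begin{enumerate}[$(1)$]
\item The $B_k$ are distinct modulo $\pm1$, and $\min_{B_k\D}y\to\infty$. In
particular $B_kv_0\to\alpha$.
\item Let $(C_k)$ be a second expansion of $\varpi$. After exchanging the two
if necessary, there is $l\ge0$ with $C_k=\pm B_{k+l}$ for all $k\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal E$ be the set of edges with exactly one left endpoint. Each
$E\in\mathcal E$ is the graph of a continuous function $y=f_E(x)$ on an
interval $[p,q]$ with $p<b\le q$. Distinct edges can meet only at endpoints, so
\[
E\prec E'\quad:\Longleftrightarrow\quad
f_E(b-\epsilon)<f_{E'}(b-\epsilon)\ \text{ for all small }\epsilon>0
\]
is a total order on $\mathcal E$. The height $f_E(b)$ is nondecreasing for this
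order.

Put $E_k:=B_k[v_0,v_1]\in\mathcal E$. By \eqref{swap} and the proof of
Lemma~\ref{test}, $E_k$ and $E_{k+1}$ are edges of the convex tile $B_k\D$,
bounding it from below and from above respectively. For small $\epsilon>0$, the
open segment of the line $x=b-\epsilon$ between them lies in the interior of
this tile, and so meets no edge. Thus
\begin{equation}\label{succ}
E_{k+1}\text{ is the immediate successor of }E_k\text{ in }\mathcal E.
\end{equation}

(1) By \eqref{succ} the $E_k$ are distinct, hence so are the $\pm B_k$. A
compact part of $\varpi$ meets only finitely many edges, so
$f_{E_k}(b)\to\infty$. All tiles have the same diameter and $\log y$ is
$1$-Lipschitz for the hyperbolic metric, so $\min_{B_k\D}y\to\infty$.

(2) By symmetry assume $E_0\preceq E:=C_0[v_0,v_1]$. Since
$f_{E_k}(b)\to\infty$, there is $l$ with $E_l\preceq E\prec E_{l+1}$, and
\eqref{succ} gives $E=E_l$. The left endpoint of this edge is $C_0v_1=B_lv_1$
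and the other is $C_0v_0=B_lv_0$. Hence $C_0=\pm B_l$, and the algorithm
determines the later terms.
\end{proof}

For the rest of the paper we fix an expansion $(B_k)$ of $\varpi$, with digits
$(i_k)$.

\subsection{Convergence}

The following theorem is not needed for periodicity.

\begin{thm}[{\cite[Theorem 3.3.2]{Bek}}]\label{conv}
If $\zeta_k\in B_kS_0$ for all $k$, then $\zeta_k\to\alpha$ in $\overline\h$.
\end{thm}

\begin{proof}
By the two preceding proofs, $c_k:=B_kc_0$ is a semicircle which meets $\varpi$
at a height $h_k\to\infty$, and $B_kS_0$ is the region on and outside it. As
$c_k$ determines $h_k$, no geodesic occurs infinitely often among the $c_k$.
Each $c_k$ is the mirror of a reflection in $W$, and by proper discontinuity a
compact subset of $\h$ meets only finitely many mirrors. So, given $R>0$, for
all large $k$ we have $h_k>R$ and $c_k$ misses the segment
$\{|x-b|\le R,\ y=R\}$. This segment then lies strictly inside $c_k$, and so
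does the box $\{|x-b|\le R,\ 0\le y\le R\}$. Thus $\zeta_k$ eventually stays
outside each such box, which means that $\zeta_k\to\alpha$.
\end{proof}

The coefficients in \eqref{CF} are defined by
$g_7^ig_2\zeta=\bm a_i-\bm b_i/(\bm c_i+\zeta)$. Cutting \eqref{CF} off after
$\bm c_{i_k}$ gives $B_0^{-1}B_k0$, the regularized convergent of \cite{Bek}.
Since $0\in S_0$, these convergents tend to $B_0^{-1}\alpha$.

\subsection{Periodicity}

Suppose for the moment that $\alpha$ is one of the numbers \eqref{fix}. By
Lemma~\ref{unit}, we may choose $M$ so that it also sends the second fixed
point of the fundamental units to $0$. A suitable fundamental unit $\delta$
then acts by
\[
(x,y)\longmapsto(\lambda x,\lambda y),\qquad\lambda>1.
\]

\begin{lem}\label{strip}
For each $R>0$, the function $y$ is bounded on the set of vertices with
$0<|x|\le R$.
\end{lem}

\begin{proof}
The rectangle $\{|x|\le R,\ 1\le y\le\lambda\}$ contains finitely many
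vertices. Let $\epsilon>0$ be a lower bound for the nonzero values of $|x|$ on
them. Let $v$ be a vertex with $0<|x(v)|\le R$ and
$\lambda^n\le y(v)<\lambda^{n+1}$, where $n\ge0$. Then $\delta^{-n}v$ is a
vertex in the rectangle, so $\epsilon\le\lambda^{-n}R$. Hence
$y(v)<\lambda R/\epsilon$.
\end{proof}

\begin{prop}\label{shift}
Let $D_{z,w}>0$ and $\alpha\in\{\alpha^+_{z,w},\alpha^-_{z,w}\}$. There are a
fundamental unit $\delta$ of $\OO^1_{z,w}$ and integers $l\ge1$, $k_1\ge0$ such
that
\[
B_{k+l}=\pm\delta B_k\qquad\text{for all }k\ge k_1.
\]
If $\{\alpha,\beta\}=\{\alpha^+_{z,w},\alpha^-_{z,w}\}$, one can take $k_1=0$.
\end{prop}

\begin{proof}
Take $M$ and $\delta$ as above, so that $\varpi$ and $\delta\varpi$ are the
lines $x=b$ and $x=\lambda b$. We claim that, for $k$ at least some $k_1$, a
vertex of $\delta B_k\D$ is left of $\varpi$ if and only if it is left of
$\delta\varpi$. If $\beta$ is the second fixed point, the two lines coincide
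and we take $k_1=0$. Otherwise $b\ne0$, and a vertex which is left of just one
of the lines has $0<|x|\le\lambda|b|$. Such vertices have bounded $y$ by
Lemma~\ref{strip}, so the claim follows from Proposition~\ref{order}\,(1).

The sequence $(\delta B_k)_{k\ge k_1}$ is an expansion of $\delta\varpi$. By
the claim and Lemma~\ref{test}, it is also an expansion of $\varpi$. Compare it
with $(B_k)_{k\ge k_1}$ by Proposition~\ref{order}\,(2). For some $l\ge0$,
either $\delta B_k=\pm B_{k+l}$ for all $k\ge k_1$, or
$B_k=\pm\delta B_{k+l}$ for all $k\ge k_1$. In the second case replace $\delta$
by $\delta^{-1}$. Finally $l\ne0$, because $\delta\ne\pm1$.
\end{proof}

Now let $\alpha$ be arbitrary again. We record two immediate facts. By
\eqref{rec} and induction, if $i_{k+l_0}=i_k$ for all $k>k_0$, then
\begin{equation}\label{period}
B_{k+l_0}=\gamma_0B_k\quad\text{for all }k\ge k_0,\qquad
\text{where }\gamma_0:=B_{k_0+l_0}B_{k_0}^{-1}.
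\end{equation}
Also, if $\Gamma_\alpha=\{\pm\delta^n\mid n\in\Z\}$ as in Lemma~\ref{unit},
then
\begin{equation}\label{root}
\gamma\in\Gamma_\alpha,\quad m\ge1,\quad\gamma^m=\pm\delta
\qquad\Longrightarrow\qquad\gamma=\pm\delta.
\end{equation}

\begin{thm}[{Closed geodesics, \cite[Theorem 3.4.1]{Bek}}]\label{closed}~
\begin{enumerate}[$(1)$]
\item These two conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\{\alpha,\beta\}=\{\alpha^+_{z,w},\alpha^-_{z,w}\}$ for some $z,w\in L$
with $D_{z,w}>0$;
\item $\varpi_{l_0}=\varpi_0$ for some $l_0\ge1$.
\end{enumerate}
Under {\rm(ii)} we have $i_{k+l_0}=i_k$ for all $k\ge1$.
\item If they hold and $l_0$ is minimal, then $\OO^1_{z,w}$ is the stabilizer
in $\Gamma$ of the oriented geodesic $\varpi$, and
$\gamma_0:=B_{l_0}B_0^{-1}$ is a fundamental unit of $\OO^1_{z,w}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Under (i), Proposition~\ref{shift} gives $B_l=\pm\delta B_0$ with
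$\delta\varpi=\varpi$, so $\varpi_l=\varpi_0$. Under (ii), the element
$B_{l_0}B_0^{-1}$ fixes $\alpha$ and $\beta$. It is not scalar, by
Proposition~\ref{order}\,(1), so Lemma~\ref{unit}\,(1) gives (i). The digits
have period $l_0$ because $\varpi_k$ determines $i_{k+1}$ and $\varpi_{k+1}$.

(2) By Lemma~\ref{unit}, all of $\Gamma_\alpha=\OO^1_{z,w}$ fixes $\beta$, so
this group is the stabilizer of $\varpi$ and contains $\gamma_0$. By minimality
$l=ml_0$ for some $m\ge1$. Then $\gamma_0^m=B_lB_0^{-1}=\pm\delta$ by
\eqref{period}, and \eqref{root} applies.
\end{proof}

\paragraph{The $\beta$-free version}

\begin{thm}[{\cite[Theorem 3.4.5]{Bek}}]\label{free}
Let $\alpha\ne\beta$ be any points of $\PP^1(\R)$, and let $(B_k)$ be any
expansion of the geodesic from $\beta$ to $\alpha$, with digits $(i_k)$.
\begin{enumerate}[$(1)$]
\item These three conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
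\item $\alpha\in\{\alpha^+_{z,w},\alpha^-_{z,w}\}$ for some $z,w\in L$ with
$D_{z,w}>0$;
\item for some $l_0\ge1$ and $k_0\ge0$, we have
$B_{k+l_0}^{-1}\alpha=B_k^{-1}\alpha$ whenever $k\ge k_0$;
\item for some $l_0\ge1$ and $k_0\ge0$, we have $i_{k+l_0}=i_k$ whenever
$k>k_0$.
\end{enumerate}
\item If they hold and $l_0$ is minimal in {\rm(iii)}, then
$\gamma_0:=B_{k_0+l_0}B_{k_0}^{-1}$ is a fundamental unit of $\OO^1_{z,w}$.
Equivalently, $\rho_\alpha(\gamma_0)$ and $-1$ generate the units of relative
norm one in the order $\rho_\alpha(\OO_{z,w})$ of $F(\sqrt{D_{z,w}})$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (iii). Take $\delta,l,k_1$ from Proposition~\ref{shift}. For
$k>k_1$ we have $B_{k+l-1}^{-1}B_{k+l}=\pm B_{k-1}^{-1}B_k$, so $i_{k+l}=i_k$
by \eqref{rec}.

(iii) $\Rightarrow$ (ii). By \eqref{period},
$B_{k+l_0}v_0=\gamma_0B_kv_0$ for $k\ge k_0$. Letting $k\to\infty$ and using
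Proposition~\ref{order}\,(1), we get $\alpha=\gamma_0\alpha$. Together with
\eqref{period} this is (ii).

(ii) $\Rightarrow$ (i). The element $B_{k_0+l_0}B_{k_0}^{-1}$ fixes $\alpha$
and is not scalar, by Proposition~\ref{order}\,(1). Apply
Lemma~\ref{unit}\,(1).

(2) We have just seen that $\gamma_0\in\Gamma_\alpha$ and that $l$ is an
eventual period of the digits. Since $(i_k)_{k>k_0}$ is periodic with least
period $l_0$, we have $l=ml_0$ for some $m\ge1$. For large $k$,
\eqref{period} gives $\gamma_0^m=B_{k+l}B_k^{-1}=\pm\delta$. Hence
$\gamma_0=\pm\delta$ by \eqref{root}.
\end{proof}

\subsection{An example}

The following example explains why we compared $\varpi$ with $\delta\varpi$
rather than with the axis of $\delta$.

\begin{ex}\label{example}
Take $z=\sqrt\eta$, $w=0$ and $\alpha=0$. The axis of $\delta$ is the imaginary
axis, and with $M\zeta=-1/\zeta$ we have $b=-1/\beta$. The axis bisects $\D$
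from the midpoint of $[v_0,v_1]$ to $v_4$, runs along an edge, and bisects
another tile from a vertex to the midpoint of the opposite edge. This pattern
then repeats.

For $\beta=\infty$ and $B_0=1$, Lemma~\ref{test} gives the digits
$\overline{3,5,3}$, in agreement with \cite[Example 3.6.1]{Bek}. For other
$\beta$, Lemma~\ref{strip} shows that a vertex with large $y$ is left exactly
when $x<0$ if $b<0$, and exactly when $x\le0$ if $b>0$. The first rule is the
one for the axis, and the second gives the digits $\overline{4,2,4}$. By
Proposition~\ref{order}\,(2), the eventual period is therefore
$\overline{3,5,3}$ for $\beta>0$ and $\overline{4,2,4}$ for $\beta<0$. By
Theorem~\ref{free}, each of them yields a fundamental unit of the same order.
\end{ex}

\end{document}
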